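\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\gm}{\gamma_{-1}}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp estimates for Littlewood-Paley functions]{Sharp estimates for Littlewood-Paley functions in the inverse Gaussian setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 42B20, 47D07}
\keywords{Littlewood-Paley functions, inverse Gaussian measure, weak type $(1,1)$, fractional derivatives, martingale cotype.}

\begin{abstract}
In this paper we find all the Littlewood-Paley functions of weak type $(1,1)$ in the inverse Gaussian setting. The $L^q$-function of the heat semigroup with $\beta$ derivatives in time and $|k|$ derivatives in space has this property if and only if $\beta+|k|\leq 1+1/q$. For the Poisson semigroup the condition is $|k|\leq 2$, for every $\beta$. In the other cases we obtain the optimal Orlicz substitute. We also find the exact order of the $L^p$-norms for $1<p<\infty$ and characterize the Banach spaces in which the endpoint estimates hold. Nonsymmetric drifts are allowed.
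\end{abstract}

\maketitle

\section{Introduction}

The Littlewood-Paley functions of a semigroup $\{T_t\}_{t>0}$ measure the derivatives of $T_tf(x)$ in the space $\B=L^q((0,\infty),\frac{dt}{t})$. Stein (\cite{St}) showed that, for $q=2$, those defined by time derivatives of a symmetric diffusion semigroup are bounded on $L^p$, $1<p<\infty$. For Banach valued functions these bounds are governed by the martingale cotype (\cite{MTX}), that is, by the existence of an equivalent $q$-uniformly convex norm (\cite{Pi}). This general theory gives no information at $p=1$.

We work with the inverse Gaussian measure $d\gm(x)=e^{|x|^2}dx$ on $\R^n$, omitting the usual factor $\pi^{n/2}$. Let $A$ be a real $n\times n$ matrix such that $Q=\frac12(A+A^*)$ is positive definite, and let
$$
\mathcal A=-\tfrac12\tr(Q\nabla^2)-\langle A^*x,\nabla\rangle .
$$
We denote by $T_t=e^{-t\mathcal A}$ the heat semigroup and by $P_t$ its subordinated Poisson semigroup. The classical case is $A=I$, where $\mathcal A=-\frac12\Delta-x\cdot\nabla$. There Salogni (\cite{Sa}) proved the weak type $(1,1)$ of the heat maximal operator, and Bruno and Sj\"ogren (\cite{BS}) proved that the Riesz transforms of weak type $(1,1)$ are those of order at most two. Up to a linear change of variables, the operators $\mathcal A$ are the nonsymmetric inverse Ornstein-Uhlenbeck operators of Bruno, Casarino, Ciatti and Sj\"ogren (\cite{BCCS}), who extended Salogni's theorem to them.

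From now on $q\in[2,\infty)$, $\beta\geq0$, $k\in\mathbb N^n$ and $\beta+|k|>0$. With $m=\lfloor\beta\rfloor+1$, the Weyl derivative is
$$
\partial^\beta\phi(t)=\frac{(-1)^m}{\Gamma(m-\beta)}\int_t^\infty\phi^{(m)}(s)(s-t)^{m-\beta-1}ds .
$$
If $f$ takes values in a Banach space $X$, we put
\begin{align*}
g_T(f)(x)&=\Big(\int_0^\infty\big\|t^{\beta+|k|/2}\partial_t^\beta\partial_x^kT_tf(x)\big\|_X^q\frac{dt}{t}\Big)^{1/q},\\
g_P(f)(x)&=\Big(\int_0^\infty\big\|t^{\beta+|k|}\partial_t^\beta\partial_x^kP_tf(x)\big\|_X^q\frac{dt}{t}\Big)^{1/q}.
\end{align*}
Unless another measure is indicated, weak types and the norms $\|\cdot\|_p$ refer to $\gm$. Our starting point is a theorem of Almeida, Betancor, Fari\~na and Rodr\'{\i}guez-Mesa.

\medskip
\noindent{\bf Theorem A} (\cite[Theorem 1.1]{ABFR}). Let $A=I$, $X=\mathbb C$ and $\beta>0$. Then $g_T$ and $g_P$ are bounded on $L^p(\R^n,\gm)$, $1<p<\infty$. Moreover:
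\begin{enumerate}
\item[(i)] $g_T$ is of weak type $(1,1)$ if $k=0$ and $\beta\leq1$.
\item[(ii)] $g_P$ is of weak type $(1,1)$ if $|k|\leq2$. When $\beta\geq1$ this condition is also necessary.
\end{enumerate}
\medskip

Part (i) leaves open every case with $k\neq0$ or $\beta>1$. The closest model is the Laplacian with constant drift, studied by Li and Sj\"ogren (\cite{LS}) for $q=2$ and derivatives of integer order, either all in time or all in space. With $j$ derivatives in time or along the drift, their heat functions are of weak type $(1,1)$ when $j\leq1$, and otherwise satisfy a sharp $L(\log L)^{j/2-3/4}$ estimate. For their Poisson functions with $j>2$ derivatives along the drift the sharp class is $L(\log L)^{j/2-1}$. For the first order Poisson function on complete manifolds see \cite{LLL}.

Our objective is to give each assertion of Theorem A its optimal form, for every matrix $A$ as above. In the next three theorems $X=\mathbb C$.

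\begin{thm}\label{T1}\
\begin{enumerate}
\item[(i)] $g_T$ is of weak type $(1,1)$ if and only if $\beta+|k|\leq1+\frac1q$.
\item[(ii)] $g_P$ is of weak type $(1,1)$ if and only if $|k|\leq2$.
\end{enumerate}
\end{thm}

In order to describe the remaining cases we define, for $r\geq1$,
$$
\Omega_T(r)=r^{\frac12(\beta+|k|-1-\frac1q)_+},\qquad \Omega_P(r)=\big(r\log(e+r)\big)^{\frac12(|k|-2)_+}.
$$
We also put $\nu_T=\max\{\frac1q,\frac\beta2\}$ and $\nu_P=\frac1q$. A statement without the subscripts $T$, $P$ refers to both cases.

\begin{thm}\label{T2}
For every $f\in L^1(\R^n,\gm)$ and $\lambda>0$,
\begin{equation}\label{mod}
\gm\{g(f)>\lambda\}\leq C\int_{\R^n}\frac{|f|}{\lambda}\,\Omega\Big(\log\Big(e+\frac{\min\{|f|,\|f\|_1\}}{\lambda}\Big)\Big)d\gm .
\end{equation}
This is optimal. Namely, if $\omega\geq 0$ is nondecreasing and
\begin{equation}\label{opt}
\gm\{g(f)>\lambda\}\leq\int_{\R^n}\frac{|f|}{\lambda}\,\omega\Big(\frac{\max\{|f|,\|f\|_1\}}{\lambda}\Big)d\gm
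\end{equation}
for all such $f$ and $\lambda$, then $\omega(s)\geq c\,\Omega(\log s)$ for all large $s$.
\end{thm}

Thus \eqref{mod} contains both the best Orlicz estimate and the best estimate in terms of $\|f\|_1/\lambda$ alone. Note the iterated logarithm in the Poisson case, which does not occur for a constant drift.

\begin{thm}\label{T3}
For $1<p<\infty$ and $p'=\frac p{p-1}$ we have, with constants independent of $p$,
$$
\|g\|_{L^p(\R^n,\gm)\to L^p(\R^n,\gm)}\sim p^{\nu}\,p'\,\Omega(p').
$$
\end{thm}

For the Euclidean counterpart of this question see Xu (\cite{Xu}). The last result extends \cite[Theorem 1.2]{ABFR}, where $A=I$, $k=0$ and the endpoint is considered only for $g_P$.

\begin{thm}\label{T4}
Let $X\neq\{0\}$ be a Banach space and $1<p<\infty$. Then (i), (ii) and (iii) below are equivalent.
\begin{enumerate}
\item[(i)] $X$ has martingale cotype $q$.
\item[(ii)] $g$ is bounded from $L^p_X(\R^n,\gm)$ into $L^p(\R^n,\gm)$.
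\item[(iii)] \eqref{mod} holds for $f\in L^1_X(\R^n,\gm)$, with $\|f\|_X$ in place of $|f|$.
\end{enumerate}
Furthermore, $g$ is bounded from $L^1_X(\R^n,\gm)$ into $L^{1,\infty}(\R^n,\gm)$ if and only if (i) and the corresponding condition in Theorem \ref{T1} both hold.
\end{thm}

We use Muckenhoupt's division into a local and a global part (\cite{Mu}), and we compare the local part with a Euclidean operator, as is done in \cite{ABFR}. For the global part we do not use the geometric lemmas of \cite{BCCS,BS,Sa}. We dominate it by a time integral of a positive kernel, which in the critical case behaves like $(1+|x|^2)\mathcal A^{-1}$. The weak type $(1,1)$ of this operator is obtained from a Hardy inequality and the classical device of testing an elliptic equation with a truncation of its solution (see \cite{Sta}).

We write $V(x)=1+|x|^2$, abbreviated to $V$ when the point is $x$, and
$$
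t_*=\min\{t,1\},\qquad \sigma=\beta+\tfrac{|k|}2,\qquad b=\beta+1-\tfrac1q,\qquad \mathbf 1=(1,\dots,1).
$$
The characteristic function of a set $E$ is $\X_E$. The positive constants $c$, $C$ may depend on $n$, $A$, $q$, $\beta$, $k$ and $X$. We do not study their growth with the dimension.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Under the conditions in Theorem \ref{T1} we have $\Omega\equiv1$, and otherwise $\Omega$ is unbounded. Hence Theorem \ref{T1} follows from Theorem \ref{T2}. Until Section \ref{Sopt}, $X$ is any Banach space and $|f|$ means $\|f\|_X$.

\subsection{Kernel estimates}
Let $S_t=e^{-tA}$, $\tau=\tr A$, and let $\kappa>0$ be the least eigenvalue of $Q$. For $t>0$ we have $e^{-Ct}|x|\leq|S_tx|\leq e^{-\kappa t}|x|$, and the same holds for $S_t^*$. So the eigenvalues of $D_t=I-S_tS_t^*$ and $\widetilde D_t=I-S_t^*S_t$ are at most $1$ and comparable to $t_*$. We define
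$$
u_t=\langle D_t^{-1}(y-S_tx),y-S_tx\rangle,\qquad \tilde u_t=\langle\widetilde D_t^{-1}(x-S_t^*y),x-S_t^*y\rangle .
$$
Since $D_t^{-1}S_t=S_t\widetilde D_t^{-1}$, we have $|x|^2+u_t=|y|^2+\tilde u_t$. By Kolmogorov's formula (\cite[Section 2]{BCCS}), the kernel of $T_t$ with respect to $\gm$ is
\begin{equation}\label{K}
K_t(x,y)=\frac{e^{-\tau t-|y|^2-\tilde u_t}}{\pi^{n/2}(\det D_t)^{1/2}}=\frac{e^{-\tau t-|x|^2-u_t}}{\pi^{n/2}(\det D_t)^{1/2}} .
\end{equation}
From $\widetilde D_tx=(x-S_t^*y)+S_t^*(y-S_tx)$, the analogous identity for $D_ty$, and $|x-y|\leq|y-S_tx|+Ct_*|x|$, we get
\begin{equation}\label{v}
v_t:=\frac{|x-y|^2}{t_*}+t_*V(x)+t_*V(y)\leq C(1+u_t+\tilde u_t).
\end{equation}
Let $W_t$ be the centered Gaussian density with covariance $tQ$, and put
$$
\widetilde K_t(x,y)=t_*^{-n/2}e^{-\tau t-|x|^2-\frac78u_t},\qquad w_t(z)=\frac{t_*}{1+\sqrt{t_*}\,|z|}.
$$

\begin{lem}\label{Lker}
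Let $\ell\in\mathbb N$. For all $x,y\in\R^n$ and $t>0$,
\begin{align}
|\partial_t^\ell\partial_x^kK_t(x,y)|&\leq Cw_t(S_tx)^{-\ell}(t_*^{-1/2}+|x|)^{|k|}\widetilde K_t(x,y),\label{ka}\\
|\partial_t^\ell\partial_x^kK_t(x,y)|&\leq Cw_t(S_t^*y)^{-\ell}\,t_*^{-(n+|k|)/2}e^{-\tau t-|y|^2-\tilde u_t/2}.\label{kb}
\end{align}
If $tV\leq2$, then
\begin{equation}\label{kc}
\big|\partial_t^\ell\partial_x^k\big(e^{|y|^2}K_t(x,y)-W_t(x-y)\big)\big|\leq C\sqrt{tV}\,t^{-\ell-(n+|k|)/2}e^{-c|x-y|^2/t}.
\end{equation}
\end{lem}

\begin{proof}
We extend the kernels holomorphically to points $(t',x')$ near $(t,x)$ and apply Cauchy's estimates. Let $\varepsilon$ be small. If $|t'-t|\leq\varepsilon t_*$, then $\|D_{t'}^{-1}-D_t^{-1}\|\leq C\varepsilon/t_*$ and $\det D_{t'}/\det D_t=1+O(\varepsilon)$, and likewise for $\widetilde D$.

Let $|t'-t|\leq\varepsilon w_t(S_tx)$ and $|x'-x|\leq\varepsilon(t_*^{-1/2}+|x|)^{-1}$. Then $|S_{t'}x'-S_tx|\leq C\varepsilon\sqrt{t_*}$ and $|x'\cdot x'-|x|^2|\leq C$. So $u$ changes by at most $C\varepsilon(1+u_t)$, and $|K_{t'}(x',y)|\leq C\widetilde K_t(x,y)$. This gives \eqref{ka}. The same argument with $\tilde u$, for $|t'-t|\leq\varepsilon w_t(S_t^*y)$ and $|x'-x|\leq\varepsilon\sqrt{t_*}$, gives \eqref{kb}.

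Now put $\delta=\sqrt{tV}\leq\sqrt2$ and $z=|x-y|/\sqrt t$, and let $|t'-t|\leq\varepsilon t$, $|x'-x|\leq\varepsilon\sqrt t$. We have
$$
|S_{t'}^*y-y|\leq Ct|y|\leq C\delta\sqrt t\,(1+z),\qquad \widetilde D_{t'}^{-1}=(2t'Q)^{-1}+O(1).
$$
Hence $\tilde u_{t'}(x',y)$ and $(2t'Q)^{-1}(x'-y)\cdot(x'-y)$ differ by $O(\delta(1+z)^2)$. Both have real part at least $cz^2-C$. Indeed, this holds at $(t,x)$, because $\tilde u_t\geq c|S_{-t}^*x-y|^2/t$, and passing to $(t',x')$ changes them by $O(\varepsilon(1+z)^2)$. The quotient of the remaining factors in the two kernels is $1+O(t)$. Therefore $|e^{|y|^2}K_{t'}(x',y)-W_{t'}(x'-y)|\leq C\delta t^{-n/2}e^{-cz^2}$, and \eqref{kc} follows.
\end{proof}

Let $f\in L^p_X(\R^n,\gm)\subset L^p_X(\R^n,dx)$, $1\leq p<\infty$. By \eqref{kb} and H\"older's inequality, for fixed $x$ every derivative of $T_tf(x)$ is $O(e^{-\tau t/p})$ as $t\to\infty$ and $O(t^{-C})$ as $t\to0$. Thus $g(f)(x)\in[0,\infty]$ is defined everywhere, and Weyl derivatives can be taken under the integral signs below.

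\subsection{Estimates for Weyl derivatives}
We have $P_t=\int_0^\infty\eta(t/\sqrt s)T_s\frac{ds}s$, where $\eta(r)=\frac{r}{2\sqrt\pi}e^{-r^2/4}$. The function $\psi(r)=r^{\beta+|k|}\partial^\beta\eta(r)$ is real, continuous, bounded, not identically zero, and belongs to $\B$. For an $X$-valued function $\phi$ on $(0,\infty)$ we define
$$
[\phi]_T=\|t^\sigma\partial^\beta\phi\|_{\B},\qquad [\phi]_P=\Big\|\int_0^\infty\psi(t/\sqrt s)s^{|k|/2-1}\phi(s)ds\Big\|_{\B}.
$$
Then $g(f)(x)=[\,t\mapsto\partial_x^kT_tf(x)\,]$ in both cases. By Minkowski's inequality,
\begin{equation}\label{P}
[\phi]_P\leq C\int_0^\infty t^{|k|/2-1}|\phi(t)|dt .
\end{equation}
The next lemma is the substitute of \eqref{P} for the heat semigroup.

\begin{lem}\label{LW}
Let $w$ be a Lipschitz function with $0<w(t)\leq t$. Suppose that $\phi$ is smooth, that
\begin{equation}\label{Mw}
|\phi^{(\ell)}(t)|\leq M(t)w(t)^{-\ell},\qquad t>0,\quad 0\leq\ell\leq m+1,
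\end{equation}
and that $\int_1^\infty Mw^{-m}t^{m-\beta-1}dt<\infty$. Then, with $J_l=[2^{l-1},2^{l+1}]$,
\begin{align}
[\phi]_T&\leq C\int_0^\infty t^{\sigma-1/q}w(t)^{-b}M(t)dt,\label{W1}\\
[\phi]_T&\leq C\sum_{l\in\mathbb Z}2^{l\sigma}\sup_{J_l}M\,\sup_{J_l}w^{-\beta}.\label{W2}
\end{align}
Here $C$ depends only on $\beta$, $\sigma$, $q$ and the Lipschitz constant of $w$.
\end{lem}

\begin{proof}
Suppose that $F$ is supported in a compact interval $I$ and $|F^{(\ell)}|\leq M_0w_0^{-\ell}$, $0\leq\ell\leq m$. We split the integral defining $\partial^\beta F(t)$ at $s=t+w_0$ and integrate by parts $m$ times in the outer part. This gives $|\partial^\beta F|\leq CM_0w_0^{-\beta}$. To the right of $I$, $\partial^\beta F$ vanishes. To the left of $I$, integration by parts gives
$$
|\partial^\beta F(t)|\leq CM_0|I|\operatorname{dist}(t,I)^{-1-\beta}.
$$
The integrability assumption allows us to apply $\partial^\beta$ term by term to the partitions of $\phi$ that follow. With a dyadic partition of unity, the first two facts yield \eqref{W2}.

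For \eqref{W1}, define $t_j$, $j\in\mathbb Z$, by $\int_1^{t_j}dt/w=j$, and put $I_j=[t_{j-1},t_{j+1}]$, $w_j=w(t_j)$. As functions of $\int_1^tds/w$, both $\log t$ and $\log w$ are Lipschitz. Hence $t\sim t_j$ and $w\sim w_j$ on $I_j$, and $|t_{j\pm1}-t_j|\sim w_j$. Take a partition of unity $\{\zeta_j\}$ subordinated to $\{I_j\}$ with $|\zeta_j^{(\ell)}|\leq Cw_j^{-\ell}$. Since $\sup_I|h|\leq|I|^{-1}\int_I|h|+\int_I|h'|$, the above estimates apply to $F=\zeta_j\phi$ with $w_0=w_j$ and $M_0=Cw_j^{-1}\int_{I_j}M$. As $\sigma>0$, $(1+\beta)q>1$ and $w_j\leq t_j$, we get
$$
[\zeta_j\phi]_T\leq CM_0w_j^{-\beta}\Big(\int_0^{Ct_j}\frac{t^{\sigma q-1}dt}{(1+|t-t_j|/w_j)^{(1+\beta)q}}\Big)^{1/q}\leq Ct_j^{\sigma-1/q}w_j^{-b}\int_{I_j}M .
$$
It remains to sum in $j$.
\end{proof}

\subsection{The decomposition}
We use the standard covering (see \cite[Section 3.2]{Sa}) by balls $B_j=B(x_j,V(x_j)^{-1/2})$ whose doubles $2B_j$ have bounded overlap. On $2B_j$ the functions $V$ and $e^{|x|^2}$ are comparable to their values at $x_j$. Choose a measurable partition $\{E_j\}$ of $\R^n$ with $E_j\subset B_j$, and put $N=\bigcup_jE_j\times2B_j$. Then
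$$
\{|x-y|\leq cV^{-1/2}\}\subset N\subset\{|x-y|\leq CV^{-1/2}\}.
$$
Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. We put $\phi^{\rm glob}_t(x,y)=(1-\chi(tV))\partial_x^kK_t(x,y)$ and define
$$
g_W(f)(x)=[\partial^kW_t*f(x)],\qquad g_{\rm loc}(f)=\sum_j\X_{E_j}\,g_W(f\X_{2B_j}),
$$
$$
g_{\rm glob}(f)(x)=\Big[\int_{\R^n}\phi^{\rm glob}_t(x,y)f(y)d\gm(y)\Big].
$$
The remaining kernel, with respect to Lebesgue measure, is
$$
\chi(tV)\,\partial_x^k\big(e^{|y|^2}K_t(x,y)\big)-\X_N(x,y)\,\partial^kW_t(x-y).
$$
Outside $N$ we have $e^{-c|x-y|^2/t}\leq C\sqrt{tV}$. So, by \eqref{kc}, this kernel satisfies \eqref{Mw} with $w=t$ and
$$
M=Ct^{-(n+|k|)/2}\big(\sqrt{tV}e^{-c|x-y|^2/t}\X_{\{tV\leq2\}}+\X_N\X_{\{tV\geq1\}}\big).
$$
By \eqref{P} and \eqref{W1}, its seminorm is at most $C(H+\X_NV^{n/2})\leq CH$, where
$$
H(x,y)=\int_0^{2/V}\sqrt{V/t}\;t^{-n/2}e^{-c|x-y|^2/t}dt .
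$$
Writing $\mathcal Hh(x)=\int H(x,y)h(y)dy$, we conclude that
\begin{equation}\label{dec}
|g(f)-g_{\rm loc}(f)|\leq C\mathcal H|f|+g_{\rm glob}(f).
\end{equation}
When infinite values occur, this is read as two one-sided inequalities.

By \eqref{ka}, $\phi^{\rm glob}$ satisfies \eqref{Mw} with $w=w_t(S_tx)$ and $M=CV^{|k|/2}\widetilde K_t\X_{\{tV\geq1\}}$. This $w$ is Lipschitz uniformly in $x$, because $|w'|\leq Cw/t_*$. Put $a=\frac12(\beta+|k|-1-\frac1q)$, so that $\sigma-\frac1q-\frac b2=a$ and $\frac12(b+|k|)=1+a$. If $1/V\leq t\leq1$, then $w^{-1}\leq2\sqrt{V/t}$ and
$$
t^{\sigma-1/q}w^{-b}V^{|k|/2}\leq CV(tV)^a .
$$
If $t\geq1$, then $w^{-1}\leq1+e^{-\kappa t}|x|$ and, since $b>0$,
$$
t^{\sigma-1/q}w^{-b}V^{|k|/2}\leq C(t^\sigma+V^{b/2})V^{|k|/2}\leq CV^{1+a}\Big(1+\frac t{\log(e+V)}\Big)^\sigma .
$$
In the Poisson case the weight given by \eqref{P} is $V(tV)^{|k|/2-1}$. For $t\geq1$ we write $tV=V\log(e+V)\cdot t/\log(e+V)$. In both cases we obtain
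\begin{equation}\label{G}
[\phi^{\rm glob}(x,y)]\leq C\int_0^\infty G_t(x,y)dt,\quad G_t=\X_{\{tV\geq1\}}V\,\Omega(t_*V)\Big(1+\frac t{\log(e+V)}\Big)^\sigma\widetilde K_t .
\end{equation}
Since $t_*\geq1/V$ on the support of $G_t$, we also have
\begin{equation}\label{Gsup}
\int_0^\infty G_t(x,y)dt\leq Ce^{-V(x)/2}.
\end{equation}

\begin{lem}\label{LS}
The operator $\mathcal H$ is bounded on $L^p(\R^n,\gm)$, uniformly in $1\leq p\leq\infty$. For some $\varepsilon_0>0$, the operator with kernel $\int_0^\infty e^{\varepsilon_0v_t}G_t\,dt$ with respect to $\gm$ is bounded on $L^2(\R^n,\gm)$.
\end{lem}

\begin{proof}
For $\varepsilon>0$ let
$$
Z(x,y)=\int_0^\infty\sqrt{V(x)/t_*}\;t_*^{-n/2}e^{-\varepsilon(t+v_t)}dt .
$$
Then $\int Z\,dy\leq C\int_0^\infty\sqrt{V/t_*}\,e^{-\varepsilon(t+t_*V)}dt\leq C$. In the same way $\int Z\,dx\leq C$, because $\sqrt{V(x)}\leq\sqrt{V(y)}(1+|x-y|)$. Thus $Z$ defines a bounded operator on every $L^p(\R^n,dx)$.

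If $tV\leq2$ and $z=|x-y|/\sqrt t$, then $|x|^2-|y|^2\leq2|x||x-y|\leq3z$ and $v_t\leq C(1+z^2)$. Hence $e^{|x|^2-|y|^2}H\leq CZ$ for small $\varepsilon$, and $\mathcal H$ is bounded on $L^1(\R^n,\gm)$. It is clearly bounded on $L^\infty$, and we interpolate. Finally,
$$
e^{(|x|^2+|y|^2)/2}\widetilde K_t=t_*^{-n/2}e^{-\tau t-\frac38u_t-\frac12\tilde u_t}.
$$
By \eqref{v}, $e^{(|x|^2+|y|^2)/2}\int_0^\infty e^{\varepsilon_0v_t}G_t\,dt\leq CZ$ when $\varepsilon_0$ and $\varepsilon$ are small.
\end{proof}

\subsection{The local part}
Taking Fourier transforms we see that $g_W(f)(x)$ is a constant multiple of $G_\Psi f(x):=\|r\mapsto\Psi_r*f(x)\|_\B$, where $\Psi_r=r^{-n}\Psi(\cdot/r)$ and
$$
\widehat\Psi(\xi)=(i\xi)^kd(\xi)^\beta e^{-d(\xi)} .
$$
Here $d(\xi)$ is $\frac12\langle Q\xi,\xi\rangle$ in the heat case, and the square root of this in the Poisson case. A dyadic decomposition of $\widehat\Psi$ gives, for some $\varepsilon>0$,
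\begin{equation}\label{Psi}
\int\Psi\,dx=0,\qquad|\Psi(x)|+(1+|x|)|\nabla\Psi(x)|\leq C(1+|x|)^{-n-\varepsilon}.
\end{equation}
So $G_\Psi$ is the norm of a vector valued convolution operator with a standard Calder\'on-Zygmund kernel. We use the following known facts.
\begin{enumerate}
\item[(a)] For such an operator, the weak type $(1,1)$, the $L^p$-boundedness for one $p\in(1,\infty)$, and the $L^p$-boundedness for all $p\in(1,\infty)$ are equivalent (\cite[Section 4]{MTX}).
\item[(b)] If $\widehat{\Psi^0}(\xi)=|\xi|e^{-|\xi|}$, then $G_{\Psi^0}$ is bounded from $L^q_X(\R^n,dx)$ into $L^q(\R^n,dx)$ if and only if $X$ has martingale cotype $q$ (\cite[Theorem 2.1 and Section 5]{MTX}).
\end{enumerate}

\begin{lem}\label{LE}
The operator $g_W$ has the properties in {\rm(a)}, with respect to Lebesgue measure, if and only if $X$ has martingale cotype $q$.
\end{lem}

\begin{proof}
Let $(\Phi,\Phi')$ be $(\Psi,\Psi^0)$ or $(\Psi^0,\Psi)$. It suffices to show that the $L^q$-boundedness passes from $G_\Phi$ to $G_{\Phi'}$. It certainly passes to the rotations of $\Phi$. Choose finitely many rotations $\Phi^j$ whose Fourier transforms have no common zero outside the origin. There are Schwartz functions $\zeta^j$, with compact spectra in $\R^n\setminus\{0\}$, such that $\sum_j\int_0^\infty\widehat{\Phi^j}(s\xi)\widehat{\zeta^j}(s\xi)\frac{ds}s=1$, $\xi\neq0$. By \eqref{Psi}, which also holds for $\Psi^0$, we have $\|\Phi'_r*\zeta^j_s\|_{L^1(dx)}\leq C\min\{r/s,s/r\}^{\delta}$ for some $\delta>0$. Hence
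$$
\|\Phi'_r*f\|_{L^q_X(dx)}\leq C\sum_j\int_0^\infty\min\{r/s,s/r\}^\delta\|\Phi^j_s*f\|_{L^q_X(dx)}\frac{ds}s .
$$
We take norms in $\B$ and use Young's inequality and Fubini's theorem.
\end{proof}

By the properties of the balls $2B_j$, every $L^p$ or weak type $(1,1)$ bound for $g_W$ with respect to $dx$ gives the same bound for $g_{\rm loc}$ with respect to $\gm$, up to a factor independent of $p$. By \eqref{dec} and Lemmas \ref{LS} and \ref{LE}, in order to obtain \eqref{mod} for spaces of martingale cotype $q$, and in particular for $X=\mathbb C$, it remains to prove it for $g_{\rm glob}$.

\subsection{The global part}\label{Sglob}
The main step is the following.

\begin{lem}\label{LV}
The operator
$$
\mathcal Vh(x)=V(x)\int_0^\infty\Big(1+\frac t{\log(e+V(x))}\Big)^\sigma\int_{\R^n}\widetilde K_t(x,y)h(y)\,d\gm(y)\,dt
$$
is of weak type $(1,1)$.
\end{lem}

\begin{proof}
Let $h\geq0$ and $F=e^{|\cdot|^2}h\in L^1(\R^n,dx)$. We define
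$$
O_tF(x)=\Big(\frac3{4\pi}\Big)^{n/2}(\det D_t)^{-1/2}\int_{\R^n}e^{-\frac34u_t}F(y)dy,\qquad U=\int_0^\infty e^{-\tau t}O_tF\,dt,
$$
and $\rho(x)=e^{|x|^2}/(4+|x|^2)$. We claim that $\mathcal Vh\leq CU/\rho$. Take $t_0=C_0\log(e+V)\geq2$, with $C_0$ so large that $|S_sx|\leq1$ and $\|S_s\|\leq\frac13$ for $s\geq t_0-1$. The part $t\leq t_0$ of $\mathcal Vh$ is clearly at most $CU/\rho$. If $t_0-1\leq s\leq t_0\leq t$, then $u_t\geq(|y|-1)_+^2$ and $u_s\leq\frac98(|y|+1)^2$, so that $\frac78u_t\geq\frac34u_s-C$. Hence
$$
\int_{t_0}^\infty\Big(1+\frac t{\log(e+V)}\Big)^\sigma\widetilde K_t\,dt\leq C\int_{t_0-1}^{t_0}e^{-\tau s-|x|^2-\frac34u_s}ds,
$$
and the claim follows.

By homogeneity it is enough to prove that $\gm\{U>\rho\}\leq C\int F\,dx$. By Fatou's lemma we may assume that $0\leq F\in C_c^\infty(\R^n)$. Now $\{O_t\}$ is the Ornstein-Uhlenbeck semigroup generated by $\frac23\tr(Q\nabla^2)-\langle Ax,\nabla\rangle$. So $U$ is smooth, it is bounded together with its derivatives, and
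\begin{equation}\label{pde}
-\dv\big(\tfrac23Q\nabla U-UAx\big)=F .
\end{equation}
Let $\varphi=\min\{U/\rho,1\}$. This function is Lipschitz, and $\varphi+|\nabla\varphi|\leq CV^2e^{-|x|^2}$. This justifies the integrations by parts below and shows that
$$
I=\int\rho\,\langle Q\nabla\varphi,\nabla\varphi\rangle dx,\qquad J=\int\rho\,\varphi^2\langle Qx,x\rangle dx
$$
are finite. We have $\nabla\rho=2\alpha\rho x$, where $\alpha=1-(4+|x|^2)^{-1}\in[\frac34,1)$. Thus $\dv(\rho Qx)=\rho(\tau+2\alpha\langle Qx,x\rangle)$, and we obtain the Hardy inequality
\begin{equation}\label{Hardy}
\tau\int\rho\varphi^2dx+\frac32J\leq\int\varphi^2\dv(\rho Qx)dx=-2\int\rho\varphi\langle Qx,\nabla\varphi\rangle dx\leq2\sqrt{IJ}.
\end{equation}
In particular, $\sqrt{IJ}\leq\frac43I$.

We test \eqref{pde} with $\varphi$. On the open set $\{U<\rho\}$ we have $U=\rho\varphi$, and $\nabla\varphi=0$ almost everywhere outside it. Therefore
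$$
\int F\varphi\,dx=\frac23I+\int\Big(\frac43\alpha-1\Big)\rho\varphi\langle Qx,\nabla\varphi\rangle dx-\frac12\int\langle\rho\,(A-Q)x,\nabla\varphi^2\rangle dx .
$$
The last integral vanishes: $A-Q$ is antisymmetric and $\rho$ is radial, so $\rho\,(A-Q)x$ is divergence free. Since $0\leq\frac43\alpha-1\leq\frac13$, it follows that
$$
\int F\,dx\geq\frac23I-\frac13\sqrt{IJ}\geq\frac29I .
$$
Hence the left hand side of \eqref{Hardy} is at most $12\int F\,dx$. On the other hand, it is at least $c\int\varphi^2d\gm\geq c\,\gm\{U>\rho\}$.
\end{proof}

We now prove \eqref{mod} for $g_{\rm glob}$. We may take $\lambda=1$. With $h=|f|$, \eqref{G} gives
$$
g_{\rm glob}(f)(x)\leq C\int_{\R^n}\int_0^\infty G_t(x,y)h(y)\,dt\,d\gm(y).
$$
We split this integral according to the size of $\log h$, as is done in \cite[Section 3]{LS}. Let $\Lambda$ be a large constant and $L(y)=\log(e+\min\{h(y),\|h\|_1\})$. The domain of integration is covered by three regions.
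\begin{enumerate}
\item $t_*V(x)\leq\Lambda L(y)$. This part is at most $C\mathcal V(h\,\Omega(L))$. By Lemma \ref{LV} it exceeds $\frac13$ on a set of measure at most $C\int h\,\Omega(L)d\gm$.
\item $t_*V(x)>\Lambda\log(e+h(y))$. If $\Lambda\geq1/\varepsilon_0$, here $h\leq e^{\varepsilon_0v_t}h^{1/2}$. By Lemma \ref{LS} and Chebyshev's inequality, this part exceeds $\frac13$ on a set of measure at most $C\|h\|_1$.
\item $V(x)>\Lambda\log(e+\|h\|_1)$. By \eqref{Gsup} this part is at most $C(e+\|h\|_1)^{1-\Lambda/2}$, which is less than $\frac13$ for large $\Lambda$.
\end{enumerate}
Since $\Omega\geq1$, \eqref{mod} is proved.

\subsection{Proof of the optimality}\label{Sopt}
Let $X=\mathbb C$. We put $\Delta_h\phi(t)=\phi(t)-\phi(t+h)$, $h>0$. If $\sigma q\geq1$ and $\phi$ decays exponentially with all its derivatives, then
\begin{equation}\label{diff}
\|\Delta_h^m\phi\|_{L^q((1,\infty),dt)}\leq Ch^\beta\|\partial^\beta\phi\|_{L^q((1,\infty),dt)}\leq Ch^\beta[\phi]_T .
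\end{equation}
This is obvious for $\beta=0$. For $\beta>0$ it follows from the inversion formula $\phi(t)=\Gamma(\beta)^{-1}\int\partial^\beta\phi(s)(s-t)_+^{\beta-1}ds$ and Young's inequality. Indeed, $\sum_{j=0}^m(-1)^j\binom mj(s-jh)_+^{\beta-1}$ is supported in $[0,\infty)$ and has $L^1$-norm $Ch^\beta$, because $m>\beta$.

If $\Omega\equiv1$ the optimality is trivial, since $\omega$ cannot vanish identically. Assume that $\Omega\not\equiv1$. We test on functions concentrated far from the origin, in the spirit of \cite[Section 6]{BS}. We are going to find, for each large $R$, a function $f\geq0$, a set $Y\subset[R/2,2R]^n$ and a number $\Theta\geq R^{-C}$ such that
\begin{equation}\label{ex}
\|f\|_\infty\leq\|f\|_1=1,\qquad g(f)(x)\geq\Theta e^{-|x|^2}\ \ (x\in Y),\qquad\Theta|Y|\geq cR^2\Omega(R^2).
\end{equation}
Here $|Y|$ is the Lebesgue measure of $Y$.

Take $s_0=2$ in the heat case and $s_0=\varepsilon\log R$ in the Poisson case, with $\varepsilon$ so small that $\|S_{-s}\|\leq\sqrt R$ for $0\leq s\leq s_0+1$. Let $y=S_{s_0}(R\mathbf 1)$, so that $\sqrt R\leq|y|\leq CR$, and let $f=K_1(\cdot,y)$. By \eqref{K}, $\|f\|_1=1$ and $f\leq Ce^{-|y|^2}\leq1$. Moreover $T_tf=K_{t+1}(\cdot,y)$. We define
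$$
Y=\bigcup_{s_0\leq s\leq s_0+\delta}S_{-s}B(y,1).
$$
If $\delta>0$ is a small constant, then $Y\subset[R/2,2R]^n$. The set $S_{s_0}Y$ contains the $c$-neighborhood of a curve of diameter at least $c|y|$. So $|Y|\geq ce^{\tau s_0}|y|$.

Let $x\in Y$, and choose $s_1\in[s_0,s_0+\delta]$ with $|S_{s_1}x-y|<1$. We have $|S_rz-z|\geq c\min\{|r|,1\}|z|$ for $r\in\R$, and $|S_rz-z|\leq C|r||z|$ for $|r|\leq1$. Taking $z=S_{s_1}x$ we get, for $s\geq1$,
\begin{equation}\label{us}
u_s\geq c|y|^2\min\{|s-s_1|,1\}^2-1,\qquad u_s\leq C(1+|y|^2|s-s_1|^2)\ \text{ if }|s-s_1|\leq1 .
\end{equation}
For $s\geq1$ we also have $K_s\sim e^{-\tau s-|x|^2-u_s}$, $|\nabla_xu_s|\leq C\sqrt{u_s}$ and $|\nabla_x^2u_s|\leq C$. Hence
\begin{equation}\label{lead}
\partial_x^kK_s(x,y)=K_s(x,y)\Big((-2x)^k+O\big(R^{|k|-1}(1+u_s)^{|k|/2}\big)\Big).
\end{equation}

In the heat case $|y|\sim R$, and $\sigma q\geq1$ because $\beta+|k|>1+\frac1q$. Put $\phi(t)=\partial_x^kK_{t+1}(x,y)$ and $h=\Lambda/R$. If $s_1\leq t+1\leq s_1+1/R$, then \eqref{us} and \eqref{lead} give
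$$
|\phi(t)|\geq cR^{|k|}e^{-|x|^2},\qquad|\phi(t+jh)|\leq CR^{|k|}e^{-|x|^2-c\Lambda^2},\quad1\leq j\leq m .
$$
We fix $\Lambda$ large. Then \eqref{diff} shows that \eqref{ex} holds with $\Theta=cR^{\beta+|k|-1/q}$.

In the Poisson case $|k|\geq3$, and $g_P(f)(x)$ is the norm in $\B$ of
$$
\int_1^\infty\psi\big(t/\sqrt{s-1}\big)(s-1)^{|k|/2-1}\partial_x^kK_s(x,y)ds .
$$
Let $t/\sqrt{s_0}$ lie in a small fixed interval around a point where $\psi\neq0$. For large $R$ and $|s-s_1|\leq1$, the factor $\psi$ has constant sign and modulus at least $c$. By \eqref{us}, the leading term in \eqref{lead} contributes on this range an amount whose modulus is comparable to
$$
R^{|k|}s_0^{|k|/2-1}e^{-\tau s_0}|y|^{-1}e^{-|x|^2}.
$$
The contribution of the error term is smaller by a factor $C/R$. The range $|s-s_1|>1$ contributes $O(e^{-cR-|x|^2})$, which is negligible. So \eqref{ex} holds with $\Theta=cR^{|k|}s_0^{|k|/2-1}e^{-\tau s_0}|y|^{-1}$.

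Finally, there is $1\leq r\leq CR^2$ such that $|Y\cap\{r-1\leq|x|^2<r\}|\geq c|Y|/R^2$. For $\lambda=\Theta e^{-r}\geq e^{-CR^2}$, \eqref{ex} gives
$$
\lambda\,\gm\{g(f)>\lambda\}\geq c\,\Theta|Y|/R^2\geq c\,\Omega(R^2).
$$
Thus \eqref{opt} implies that $\omega(e^{CR^2})\geq c\,\Omega(R^2)$ for all large $R$. This finishes the proof of Theorems \ref{T1} and \ref{T2}.

\medskip
\noindent{\bf Remark}. In the introduction of \cite{ABFR} the heat function is written with the factor $t^{\beta+|k|}$, while the proofs there use $t^{\beta+|k|/2}$, as we do. Theorems \ref{T1} and \ref{T2} hold for both. Indeed, let $k\neq0$ and replace $\sigma$ by $\beta+|k|$. Then \eqref{G} and Sections \ref{Sglob} and \ref{Sopt} remain valid. Moreover, by \eqref{kc} and \eqref{W1}, the seminorm of $\chi(tV)e^{|y|^2}\partial_x^kK_t$ is now at most $CH$.

\section{Proof of Theorem \ref{T3}}

\subsection{The upper estimate}\label{Sup}
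We begin with $g_W$ for $X=\mathbb C$. Let $\mathcal M$ be the Hardy-Littlewood maximal operator and let $G^{(2)}_\Psi$ be $G_\Psi$ for $q=2$. By Wilson's theorem (\cite{Wi}), \eqref{Psi} implies that
$$
\int(G^{(2)}_\Psi f)^2h\,dx\leq C\int|f|^2\mathcal Mh\,dx,\qquad h\geq0 .
$$
By duality, the norm of $G^{(2)}_\Psi$ on $L^p(\R^n,dx)$ is at most $C\sqrt p$ for $p\geq4$. Since $G_\Psi f\leq C(G^{(2)}_\Psi f)^{2/q}(\mathcal Mf)^{1-2/q}$, that of $g_W$ is at most $Cp^{1/q}$. For $p\leq4$, Marcinkiewicz's theorem gives the bound $Cp'$. By \eqref{dec} and Lemma \ref{LS} it remains to show that
\begin{equation}\label{globp}
\|g_{\rm glob}(f)\|_p\leq Cp^\nu p'\,\Omega(p')\|f\|_p,\qquad1<p<\infty .
\end{equation}
We prove this for every Banach space $X$.

Let $p\geq2$. Put $\chi_0=\chi$ and $\chi_j(r)=\chi(2^{-j}r)-\chi(2^{1-j}r)$, $j\geq1$. We define $g_j$ as $g_{\rm glob}$, but with the kernel
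$$
\phi^j_t(x,y)=\chi_j\big((1-e^{-t})V(y)\big)\,\phi^{\rm glob}_t(x,y).
$$
By Fatou's lemma, $g_{\rm glob}\leq\sum_{j\geq0}g_j$. On the support of the new factor $1+t_*V(y)\sim2^j$, and its $\ell$-th derivative in $t$ is $O(t_*^{-\ell})$. So the proof of \eqref{G} gives $[\phi^j(x,y)]\leq Ce^{-c2^j}\int_0^\infty e^{\varepsilon_0v_t}G_t\,dt$. By Lemma \ref{LS},
\begin{equation}\label{j2}
\|g_j(f)\|_2\leq Ce^{-c2^j}\|f\|_2 .
\end{equation}

Suppose now that $|f|\leq1$. We fix $x$ and put $\phi(t)=\int\phi^j_t(x,y)f(y)d\gm(y)$. By \eqref{kb}, $\phi$ satisfies \eqref{Mw} with $w=t_*/(1+2^{j/2}e^{-\kappa t})$ and $M=Ct_*^{-|k|/2}\mu$, where
$$
\mu(t)=\X_{\{tV(x)\geq1\}}\,t_*^{-n/2}e^{-\tau t}\int_{1+t_*V(y)\sim2^j}e^{-\tilde u_t/2}dy .
$$
The substitution $z=S_t^*y$ shows that $t_*^{-n/2}e^{-\tau t}\int_{\R^n}e^{-\tilde u_t/4}dy\leq C$. If $1/V(x)\leq t\leq4$, then $tV(x)\leq C(2^j+\tilde u_t)$ and $2^j\leq C(tV(x)+\tilde u_t)$ in the domain of integration. With $r=2^{-j}tV(x)$, it follows that $\max\{r,1/r\}\leq C(1+\tilde u_t)$ there. Hence
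$$
\mu(t)\leq C\min\{r,1/r\}\quad(t\leq4),\qquad\mu(t)\leq C\min\{1,2^{jn/2}e^{-\tau t}\}\quad(t\geq1).
$$
In the heat case \eqref{W2} yields
$$
[\phi]_T\leq C2^{j\beta/2}+C\sum_{l\geq2}2^{l\sigma}\big(1+2^{j/2}e^{-c2^l}\big)^\beta\min\{1,2^{jn/2}e^{-c2^l}\}\leq C\big(2^{j\beta/2}+(1+j)^\sigma\big).
$$
In the Poisson case \eqref{P} yields $[\phi]_P\leq C(1+j)^{|k|/2+1}$. In both cases $\|g_j(f)\|_\infty\leq C2^{j\nu}\|f\|_\infty$. Since $g_j$ is the norm of a linear operator, we can interpolate with \eqref{j2}. We get
$$
\|g_{\rm glob}(f)\|_p\leq C\sum_{j\geq0}2^{j\nu}e^{-c2^j/p}\|f\|_p\leq Cp^\nu\|f\|_p .
$$

Let $1<p\leq2$. We apply Section \ref{Sglob} to $f\X_{\{|f|>\lambda\}}$ and the $L^3$-bound to $f\X_{\{|f|\leq\lambda\}}$. Integrating the resulting distribution estimates against $\lambda^{p-1}d\lambda$ we obtain
$$
\|g_{\rm glob}(f)\|_p^p\leq C\|f\|_p^p\Big(1+\int_0^\infty e^{-(p-1)s}\Omega(2+s)ds\Big)\leq Cp'\Omega(p')\|f\|_p^p .
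$$
Thus \eqref{globp} holds.

\subsection{The lower estimate}
Let $f$ be bounded, compactly supported and $X$-valued, and put $f_\varepsilon=f(\cdot/\varepsilon)$. For fixed $x$ and small $\varepsilon$ we have $g_{\rm loc}(f_\varepsilon)(\varepsilon x)=g_W(f)(x)$. Also, $H(z,y)\leq C|z-y|^{1/2-n}$ for $|z|\leq1$. So \eqref{dec} and \eqref{Gsup} give
\begin{equation}\label{lim}
\lim_{\varepsilon\to0}g(f_\varepsilon)(\varepsilon x)=g_W(f)(x),\qquad x\in\R^n .
\end{equation}
By Fatou's lemma, the norm $C_p$ of $g$ on $L^p(\R^n,\gm)$ is at least the norm of $g_W$ on $L^p(\R^n,dx)$. We take $X=\mathbb C$ and prove four lower bounds, which together give the theorem.

(1) $C_p\geq cp'$. Choose $x_0\neq0$ with $\Psi(x_0)\neq0$. Then $g_W(\X_{B(0,1)})(x)\geq c|x|^{-n}$ for all large $x$ in a cone around $x_0$, and it suffices to integrate.

(2) $C_p\geq cp'\Omega(p')$ for $p$ near $1$, when $\Omega\not\equiv1$. We use \eqref{ex} with $R^2=p'$. Since $\|f\|_p\leq1$ and $\gm(Y)\leq e^{CR^2}$,
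$$
cR^2\Omega(R^2)\leq\int_Yg(f)d\gm\leq C_p\,\gm(Y)^{1/p'}\leq CC_p .
$$

(3) $C_p\geq cp^{1/q}$ for large $p$. By the injectivity of the Mellin transform there are $\theta\in\R$ and a bounded function $h$, with $h(rx)=r^{i\theta}h(x)$ for $r>0$, such that $\int\Psi(-y)h(y)dy\neq0$. If $f=h\X_{B(0,1)}$, then
$$
|\Psi_r*f(x)|=\Big|\int_{|y|<1/r}\Psi(x/r-y)h(y)dy\Big|\geq c,\qquad C|x|\leq r\leq1/C .
$$
Hence $g_W(f)\geq cp^{1/q}$ on $B(0,e^{-p})$, and the bound follows.

(4) $C_p\geq cp^{\beta/2}$ for large $p$, when $g=g_T$ and $\beta>2/q$. Let $f_0(y)=e^{i\langle S_1\mathbf 1,y\rangle}$. By \eqref{K},
$$
\partial_x^kT_tf_0(x)=c_k(t)e^{i\langle S_{1-t}\mathbf 1,x\rangle},
$$
where $c_k$ is smooth and $c_k(1)\neq0$. Let $f=f_0\X_{B(0,C_0R)}$, $x\in B(R\mathbf 1,1)$ and $\phi(t)=\partial_x^kT_tf(x)$. If $C_0$ is large, \eqref{kb} shows that $\phi(t)=\partial_x^kT_tf_0(x)+O(e^{-R})$ for $1\leq t\leq2$. On this interval the derivative of the phase is $R\langle Q\mathbf 1,\mathbf 1\rangle+O(1+R(t-1))$. So, for $h=\pi/(R\langle Q\mathbf 1,\mathbf 1\rangle)$ and large $R$, we have $|\Delta_h^m\phi|\geq c$ on a fixed interval $[1,1+\delta]$. By \eqref{diff}, $g_T(f)\geq cR^\beta$ on $B(R\mathbf 1,1)$. Since $\|f\|_p\leq e^{CR^2/p}$, the choice $R=\sqrt p$ completes the proof.

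\section{Proof of Theorem \ref{T4}}

Suppose that (i) holds. Then (iii) was proved in Section 2. Property (ii) follows from \eqref{dec}, \eqref{globp} and Lemmas \ref{LS} and \ref{LE}.

If (ii) holds, then \eqref{lim} and Fatou's lemma show that $g_W$ is bounded from $L^p_X(\R^n,dx)$ into $L^p(\R^n,dx)$. If (iii) holds, we apply it to $f_\varepsilon$, divide by $\varepsilon^n$ and let $\varepsilon\to0$. Since $\|f_\varepsilon\|_1\to0$, the logarithmic factor tends uniformly to $\Omega(1)$. By \eqref{lim}, $g_W$ is then of weak type $(1,1)$ with respect to Lebesgue measure. In both cases Lemma \ref{LE} gives (i).

Finally, if $g$ is bounded from $L^1_X(\R^n,\gm)$ into $L^{1,\infty}(\R^n,\gm)$, then (iii) holds, and hence so does (i). The restriction to a one-dimensional subspace of $X$ gives the condition in Theorem \ref{T1}. Conversely, under that condition $\Omega\equiv1$, and (iii) is the weak type $(1,1)$ inequality.

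\end{document}
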